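\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}^{\beta,N}_{\eps;t}U_0^{\otimes N}}

\title{\textbf{Short proofs of the divergence of higher moments\\
for the SHE in dimension $d\geq 3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T.-C.~Wang proved that, in dimension $d\geq3$, moments of large order of the
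mollified stochastic heat equation (SHE) diverge exponentially fast at some
coupling constants inside the $L^2$-regime. He also proved that the
sub-limiting higher moments at $L^2$-criticality are infinite when $d=3$.
We give short, self-contained proofs of both theorems. (1) The first follows
from Jensen's inequality and one radial ordinary differential equation. No
rearrangement inequality, Birman--Schwinger theory or theorem on the Efimov
effect is used, and the conclusion holds for every order $N\geq3$ in every
dimension $d\geq3$. (2) The second follows from one Gaussian identity and one
integral inequality. (3) We also recover the bounds on the critical exponent
of the continuous directed polymer.

\medskip
\noindent\textsl{Keywords}: stochastic heat equation; directed polymers;
high-order critical regimes; zero-energy solutions; delta-Bose gas.

\noindent\textsl{Mathematics Subject Classification}: 60H15, 60K37, 81Q10, 82D60.
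\end{abstract}

\section{Introduction}

\subsection{Background.}
The stochastic heat equation with multiplicative space-time white noise $\xi$ is
\[
 \partial_t\mathscr U=\tfrac12\Delta\mathscr U+\beta\,\mathscr U\xi,
 \qquad (x,t)\in\R^d\times\R_+ .
\]
For $d\geq2$ it has to be regularized, and one asks what remains when the
regularization is removed. In dimension two the moments of all orders converge,
even at the $L^2$-critical coupling \cite{CSZ,GQT,Chen}. Wang \cite{Wang} showed
that this fails for $d\geq3$. Our purpose is to give simple proofs of his results.

\subsection{Mollified stochastic heat equation.}
Throughout, $d\geq3$ and $\phi\in C_c^\infty(\R^d)$ is non-negative, radial and
not identically zero. Thus $R:=\phi*\phi$ is smooth, non-negative, radial and
compactly supported, and $R(0)>0$. Let $\xi_\eps$ be the spatial convolution of
$\xi$ with $\eps^{-d}\phi(\cdot/\eps)$, and let $\mathscr U_\eps$ solve the
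It\^o equation
\[
 \partial_t\mathscr U_\eps=\tfrac12\Delta\mathscr U_\eps
 +\beta\eps^{(d-2)/2}\,\mathscr U_\eps\,\xi_\eps,
 \qquad \mathscr U_\eps(\cdot,0)=U_0 .
\]
\emph{We always assume that $U_0$ is bounded, continuous, non-negative and not
identically zero.} For $N\geq2$ and $x=(x_1,\dots,x_N)\in\R^{Nd}$, put
\[
 V_N(x):=\sum_{i<j}R(x_j-x_i),\qquad
 \bP_TF(x):=\mathbf E_x\Bigl[e^{\beta^2\int_0^TV_N(B_s)\,ds}F(B_T)\Bigr],
\]
where $B$ is a Brownian motion in $\R^{Nd}$. The Feynman--Kac representation of
$\mathscr U_\eps$ (see \cite{MSZ}) and Brownian scaling give the usual moment formula
\begin{equation}\label{eq:moment}
 \Q(x):=\E\prod_{j=1}^N\mathscr U_\eps(x_j,t)
 =\bP_{t/\eps^2}\bigl[U_0^{\otimes N}(\eps\,\cdot)\bigr](x/\eps).
\end{equation}
If $U_0\equiv1$, then $\mathscr U_\eps(x,t)$ has the law of
$\cZ^\beta_{t/\eps^2}$. Here
\[
 \cZ^\beta_T:=\mathbf E_0\exp\Bigl(\beta\int_0^T\!\!\int_{\R^d}
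 \phi(W_s-y)\,\xi(y,s)\,dy\,ds-\tfrac12\beta^2R(0)T\Bigr),
\]
with $W$ a Brownian motion in $\R^d$, is the partition function of the
continuous directed polymer. For $\gamma>1$ the $L^\gamma$-regime is the
interval $(0,\beta_{L^\gamma})$, where
\[
 \beta_{L^\gamma}:=\sup\Bigl\{\beta>0:\ \sup_{T>0}\E[(\cZ^\beta_T)^\gamma]<\infty\Bigr\}.
\]

\subsection{Overview of the main results.}
\paragraph{Part I: Higher moments and their critical regimes.}
The main theorem of \cite{Wang} says that the $N$-th moment grows exponentially
in $\eps^{-2}$ once $\beta$ exceeds a threshold $\beta_{N,+}$, that
$\beta_{2,+}=\beta_{L^2}$, and that $\beta_{N,+}<\beta_{L^2}$ for large $N$.
The growth is proved there by a series expansion and repeated use of a
rearrangement inequality, and the identity by a compactness analysis of
Birman--Schwinger operators. For $d=3$, the strict inequality is extended to all
$N\geq3$ by means of the Efimov effect or of the result in Part II.
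We prove all of these statements in Sections \ref{sec:main}--\ref{sec:threshold},
and we obtain the strict inequality for all $N\geq3$ and all $d\geq3$.

\paragraph{Part II: The sub-limiting higher moments.}
For $d=3$ and $\beta=\beta_{L^2}$, a formal term-by-term limit in the expansion of
\eqref{eq:moment} produces a series of diagrams, called the sub-limit. The second
theorem of \cite{Wang} says that this series diverges for $N\geq3$. Its proof
evaluates the diagrams in Fourier variables and then estimates a singular
iterated integral. We replace each of these stages by a lemma of a few lines.

\subsection{Organization of the paper.}
Section \ref{sec:results} states the results and discusses earlier work, and
Section \ref{sec:outline} explains the ideas. The remaining sections contain the
proofs. No result of \cite{Wang} is used in them.

\paragraph{Notation.}
We write $G_s$ and $G^{(N)}_s$ for the heat kernels of $\frac12\Delta$ on $\R^d$
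and $\R^{Nd}$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and
inner product of $L^2$. A \emph{trial function} is a real, compactly supported
Lipschitz function. A radial function and its profile have the same name.
Positive constants $c,C$ may change from line to line.

\section{Main results}\label{sec:results}

\subsection{Higher moments and their critical regimes.}
For a trial function $\psi$ on $\R^{Nd}$, define
\[
 \cE_{\beta,N}(\psi):=\int\Bigl(\beta^2V_N\psi^2-\tfrac12|\nabla\psi|^2\Bigr),
 \qquad \lambda_N(\beta):=\sup_{\|\psi\|=1}\cE_{\beta,N}(\psi).
\]
Trial functions are dense in $H^1$, so $\lambda_N(\beta)$ is the top of the
spectrum of $\frac12\Delta+\beta^2V_N$. As in \cite{Wang}, let
$\beta_{N,+}:=\inf\{\beta>0:\lambda_N(\beta)>0\}$. Since $\cE_{\beta,N}(\psi)$ is
continuous and non-decreasing in $\beta$,
\begin{equation}\label{eq:criterion}
 \beta>\beta_{N,+}\quad\Longleftrightarrow\quad
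 \cE_{\beta,N}(\psi)>0\ \text{ for some trial function }\psi .
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\geq3$. Then $\beta_{2,+}=\beta_{L^2}\in(0,\infty)$ and
\begin{equation}\label{eq:order}
 \beta_{L^N}\leq\beta_{N,+}<\beta_{L^2}\qquad\forall N\geq3 .
\end{equation}
Moreover, let $N\geq2$, $\beta>\beta_{N,+}$, $t>0$ and $0<a<t\lambda_N(\beta)$.
\begin{enumerate}[label=(\roman*)]
\item For each compact $K\subset\R^{Nd}$ there is $C>0$ such that
\[
 \Q(x)\geq C\exp(a\eps^{-2})\qquad\forall x\in K,\ \eps\in(0,1].
\]
\item For each non-zero $\varphi\in C_c(\R^{Nd};\R_+)$ there is $C'>0$ such that
\[
 \bigl\langle\varphi,\Q\bigr\rangle\geq C'\exp(a\eps^{-2})\qquad\forall\eps\in(0,1].
\]
\end{enumerate}
\end{theorem}

The lower bounds in \cite[Theorem 2.1]{Wang} carry an additional factor
$\eps^{Nd-4}\leq1$. Hence Theorem \ref{thm:main} contains that theorem, with
$N_0=3$, as well as \cite[Proposition 2.10]{Wang}.

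\subsection{The sub-limiting higher moments in dimension three.}
Let $d=3$. For a pair $e=\{i,j\}$ with $1\le i<j\le N$, put
$w_e(x):=(x_j-x_i)/\sqrt2$ and $\Pi_e:=\{w_e=0\}\subset\R^{3N}$. Let $\pi_e$ be
the orthogonal projection onto $\Pi_e$, and let $G^e_s$ be the heat kernel of the
Euclidean space $\Pi_e$. A free flight of duration $v$, followed by a contact
interaction of the pair $e$ of duration $r$, acts on $F\geq0$ by
\begin{equation}\label{eq:D}
 D^e_{v,r}F(x):=\sqrt{\frac{2\pi}{r}}\;G_v(w_e(x))
 \int_{\Pi_e}G^e_{v+r}(\pi_ex-y)F(y)\,dy .
\end{equation}
Only the restriction of $F$ to $\Pi_e$ enters this formula.

\begin{definition}\label{def:sub}
The \emph{sub-limiting $N$-th moment} is
$\mathscr Q^N_tU_0^{\otimes N}:=G^{(N)}_t*U_0^{\otimes N}+\sum_{m\geq1}S^N_m$, where
\begin{equation}\label{eq:Sm}
 S^N_m:=\sum_{e_1,\dots,e_m}\int
 D^{e_1}_{v_1,r_1}\cdots D^{e_m}_{v_m,r_m}\bigl(G^{(N)}_s*U_0^{\otimes N}\bigr)
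 \prod_{j=1}^m dv_j\,dr_j .
\end{equation}
The sum is over sequences of pairs with $e_j\neq e_{j+1}$ for all $j$. The
integral is over those $v_j,r_j>0$ for which $s:=t-\sum_j(v_j+r_j)$ is positive.
\end{definition}

This is \cite[Definition 2.5]{Wang} with the delta functions integrated out.
Indeed, in the coordinates $(x_j\pm x_i)/\sqrt2$ those delta functions set the
relative coordinate of the pair to zero at both ends of the interaction. The
Chapman--Kolmogorov equation for the other coordinate of the pair then gives
\eqref{eq:D}.

\begin{theorem}\label{thm:sub}
Let $d=3$, $N\geq3$, $t>0$ and $1<\kappa<2/\sqrt3$. For each compact
$K\subset\R^{3N}$ there is $c>0$ such that
\[
 S^N_m(x)\geq c\,m^{-3}\kappa^m\qquad\forall x\in K,\ m\geq2 .
\]
Consequently $\mathscr Q^N_tU_0^{\otimes N}(x)=\infty$ for every $x$, and
$\langle\varphi,\mathscr Q^N_tU_0^{\otimes N}\rangle=\infty$ for every non-zero
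$\varphi\in C_c(\R^{3N};\R_+)$.
\end{theorem}

This contains \cite[Theorem 2.8]{Wang}, where $U_0$ is required to dominate a Gaussian.

\subsection{Applications to the continuous directed polymer.}
Define $\alpha:=\sup_{N\geq2}\sqrt{N-1}\,\beta_{N,+}$, which depends only on $d$
and $\phi$, and the critical exponent
$\gamma^*(\beta):=\sup\{\gamma>1:\sup_T\E[(\cZ^\beta_T)^\gamma]<\infty\}$.

\begin{theorem}\label{thm:polymer}
Let $d\geq3$. Then $\alpha<\infty$, and for all real $\gamma\geq2$ and all
$\beta\in(0,\beta_{L^2})$,
\[
 \frac{\beta_{L^2}}{\sqrt{\gamma-1}}\leq\beta_{L^\gamma}\leq\frac{\alpha}{\sqrt{\gamma-1}},
 \qquad
 1+\frac{\beta_{L^2}^2}{\beta^2}\leq\gamma^*(\beta)\leq1+\frac{\alpha^2}{\beta^2}.
\]
\end{theorem}

This gives \cite[Theorems 2.2 and 2.12]{Wang}. The constant $\alpha_{\infty,+}$
used there is an upper bound for $\sqrt{N-1}\,\beta_{N,+}$, so it is at least $\alpha$.

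\subsection{Related literature and additional comments.}
\paragraph{Moments and polymers.}
The closest work is \cite{Wang}. Besides the statements, we take from it the
threshold $\beta_{N,+}$, the use of product trial functions and of
hypercontractivity for Theorem \ref{thm:polymer}, and the idea of reducing the
sub-limit to a homogeneous kernel in the time variables. The kernel in Lemma
\ref{lem:kernel} already appears there. The description of moment growth by the
top of a many-body spectrum is older; see \cite{CM,GdH} on the lattice and
\cite{HLN} in the continuum.

For the lattice polymer, Junk and Lacoin proved that the thresholds for unbounded
moments and for exponential growth coincide \cite{JL24}, and that the critical
exponent is continuous and strictly decreasing in $\beta$ in weak disorder
\cite[Proposition 1.1]{JL26}. Their methods are different and are not used here.
For the continuous model, \eqref{eq:order} proves the inequality
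$\beta_{L^3}<\beta_{L^2}$ of \cite[Conjecture 1.1]{Wang} in every dimension
$d\geq3$. We do not prove the rest of that conjecture.

\paragraph{Many-body quantum systems.}
The inequality $\beta_{3,+}<\beta_{2,+}$ says that three particles can bind when
two cannot. This is known as Borromean binding; see for instance \cite{Mos}. For
$d=3$ it is a consequence of the Efimov effect \cite{Yafaev,Tamura}, which is
absent for $d\geq4$ \cite{BB}. We need only one bound state, and an explicit trial
function provides it in all dimensions $d\ge3$. The individual tools are
classical: positive solutions bound Feynman--Kac functionals \cite{Khas}, the
ground state representation turns them into trial functions \cite{PT}, and weak
attractive potentials bind in the plane \cite{Simon76}. The function $v^{-1/2}$ in
Lemma \ref{lem:kernel} is the usual test function for Hilbert's inequality
\cite[Chapter IX]{HLP}.

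\section{Proof outline}\label{sec:outline}

\paragraph{Ideas for Theorem \ref{thm:main}.}
A trial function $\psi$ with positive energy gives exponential growth by Jensen's
inequality. In \eqref{eq:moment} the particles start at distance of order
$\eps^{-1}$ from the support of $\psi$, but they have time of order $\eps^{-2}$
to reach it. The journey therefore costs only a power of $\eps$, whatever the
size of that support.

To locate the thresholds, we increase $\beta$ until the radial solution of
$\Delta h+\beta^2Rh=0$ ceases to be bounded away from zero. Before that point, $h$
bounds the second moment. At that point, $h(y)$ is a zero-energy state for two
particles. For three particles we use $h(y)h(z)$, where $y=x_2-x_1$ and
$z=x_3-x_1$. This product has zero energy for the pairs $\{1,2\}$ and $\{1,3\}$,
and it gains a fixed amount from the pair $\{2,3\}$. Since $r^{d-1}h(r)^2$ is
bounded, cutting it off is a \emph{two-dimensional} problem in the variables
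$(|y|,|z|)$. In two dimensions a logarithmic cutoff has arbitrarily small cost.

\paragraph{Ideas for Theorem \ref{thm:sub}.}
The operator $D^e_{v,r}$ maps a centered Gaussian on $\Pi_e$ to an explicit
multiple of a centered Gaussian on the next collision space. These multiples are
bounded below by a scale-invariant kernel, whose iterates grow geometrically. By
scale invariance, $m$ interactions fit into a fixed time at a cost polynomial in $m$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The theorem follows from three propositions, which are proved, in this order, in
the next two sections.

\begin{proposition}\label{prop:growth}
Statement (i) of Theorem \ref{thm:main} holds. In particular,
$\beta_{L^N}\leq\beta_{N,+}$ for all $N\geq2$.
\end{proposition}

\begin{proposition}\label{prop:soft}
The sequence $(\beta_{N,+})_{N\geq2}$ is non-increasing, and $\alpha<\infty$.
\end{proposition}

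\begin{proposition}\label{prop:three}
We have $\beta_{3,+}<\beta_{2,+}=\beta_{L^2}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $N\geq3$ the propositions give
$\beta_{L^N}\leq\beta_{N,+}\leq\beta_{3,+}<\beta_{2,+}=\beta_{L^2}\leq\alpha<\infty$.
Statement (ii) follows by integrating (i) over $K=\operatorname{supp}\varphi$.
\end{proof}

\section{Lower bound for the rescaled semigroup}\label{sec:growth}

We use the Feynman--Kac formula in the following form \cite{SimonFI}. Since $V_N$
is bounded and continuous, $\bP_T=e^{T\mathbf H}$ on $L^2(\R^{Nd})$, where
$\mathbf H=\frac12\Delta+\beta^2V_N$ is self-adjoint, with quadratic form
$\cE_{\beta,N}$ on $H^1$.

\begin{proof}[Proof of Proposition \ref{prop:growth}]
Choose a trial function $\psi$ with $\|\psi\|=1$ and
$\lambda:=\cE_{\beta,N}(\psi)>a/t$. Then choose $\tau\in(0,t/2)$ with
$\lambda(t-2\tau)>a$, and put $T:=(t-2\tau)\eps^{-2}$. The spectral measure of
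$\psi$ is a probability measure with mean $\lambda$. Positivity of $\bP_T$ and
Jensen's inequality give
\[
 \langle|\psi|,\bP_T|\psi|\rangle\geq\langle\psi,e^{T\mathbf H}\psi\rangle
 \geq e^{\lambda T}.
\]
The functions $G^{(N)}_\tau$ and $F:=G^{(N)}_\tau*U_0^{\otimes N}$ are continuous
and strictly positive, while $\psi$ is bounded with compact support. So there is
$c>0$ such that
\[
 G^{(N)}_\tau(x-\eps y)\geq c|\psi(y)|,\qquad F(\eps y)\geq c|\psi(y)|
 \qquad\forall x\in K,\ y\in\R^{Nd},\ \eps\in(0,1].
\]
In \eqref{eq:moment}, discard the non-negative potential during the first and the
last time intervals of length $\tau\eps^{-2}$. By the Markov property,
\begin{align*}
 \Q(x)&\geq\int\eps^{Nd}G^{(N)}_\tau(x-\eps y)\;\bP_T[F(\eps\,\cdot)](y)\,dy\\
 &\geq c^2\eps^{Nd}\langle|\psi|,\bP_T|\psi|\rangle
 \geq c^2\eps^{Nd}e^{\lambda(t-2\tau)\eps^{-2}}\geq Ce^{a\eps^{-2}}.
\end{align*}
This is (i). Taking $U_0\equiv1$ and $x=0$ shows that $\E[(\cZ^\beta_T)^N]$ is
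unbounded in $T$ for every $\beta>\beta_{N,+}$.
\end{proof}

\section{Estimates for $\beta_{N,+}$ and the value of $\beta_{L^2}$}\label{sec:threshold}

In this section $g$ is a trial function on $\R^d$ with $\|g\|=1$. By dilating $g$
we can make $\|\nabla g\|$ as small as we like.

\subsection{Proof of Proposition \ref{prop:soft}.}
Since $R\geq0$,
\[
 \cE_{\beta,N+1}(\psi\otimes g)\geq\cE_{\beta,N}(\psi)-\tfrac12\|\nabla g\|^2\|\psi\|^2 .
\]
Dilating $g$ and using \eqref{eq:criterion}, we get $\beta_{N+1,+}\leq\beta_{N,+}$.
Next, fix $g$ and put $I:=\iint R(y-z)g(y)^2g(z)^2\,dy\,dz>0$. Then
\[
 \cE_{\beta,N}(g^{\otimes N})=\tfrac N2\bigl((N-1)\beta^2I-\|\nabla g\|^2\bigr),
\]
so $(N-1)\beta_{N,+}^2\leq\|\nabla g\|^2/I$ for all $N\geq2$. \qed

\subsection{Proof of Proposition \ref{prop:three}.}

\paragraph{Step 1: The zero-energy solution.}
Let $h_\beta$ be the radial $C^2$ solution of
\begin{equation}\label{eq:ode}
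 \Delta h+\beta^2Rh=0\ \text{ in }\R^d,\qquad h(0)=1 .
\end{equation}
It is obtained by iterating
$h(r)=1-\beta^2\int_0^rs^{1-d}\int_0^su^{d-1}R(u)h(u)\,du\,ds$. The $k$-th term of
the resulting series is bounded by $(\beta^2\|R\|_\infty r^2)^k/k!$, so
$h_\beta(r)$ and $h_\beta'(r)$ are continuous in $(\beta,r)$.

Choose $r_0>0$ such that $R(r)=0$ for $r\geq r_0$. For such $r$ we have
$h_\beta(r)=\ell_\beta+A_\beta r^{2-d}$, with coefficients continuous in $\beta$.
Thus $h_\beta$ is bounded, and
\[
 \mu(\beta):=\inf h_\beta=\min\Bigl(\min_{[0,r_0]}h_\beta,\ \ell_\beta\Bigr)
\]
is continuous, with $\mu(0)=1$. Let
$\beta_*:=\inf\{\beta>0:\mu(\beta)\leq0\}\in(0,\infty]$.

Suppose that $\beta<\beta_*$. The difference $X$ of two independent Brownian
motions started at $0$ has generator $\Delta$. By \eqref{eq:ode} and It\^o's
formula, $h_\beta(X_T)\exp(\beta^2\int_0^TR(X_s)\,ds)$ is a local martingale. It
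is bounded on bounded time intervals, so its mean is $1$. Therefore
\[
 \E[(\cZ^\beta_T)^2]=\mathbf E\,e^{\beta^2\int_0^TR(X_s)\,ds}\leq1/\mu(\beta)
 \qquad\forall T>0 .
\]
With Propositions \ref{prop:growth} and \ref{prop:soft}, this yields
\begin{equation}\label{eq:chain}
 \beta_*\leq\beta_{L^2}\leq\beta_{2,+}<\infty .
\end{equation}

In particular $\mu(\beta_*)=0$. Write $h:=h_{\beta_*}\geq0$. A zero of $h$ at a
finite radius would be a double zero, and uniqueness for the radial equation
would force $h\equiv0$. Hence $h>0$ and $\ell_{\beta_*}=0$. So $h(r)$ is a
multiple of $r^{2-d}$ for $r\geq r_0$, and because $d\geq3$,
\begin{equation}\label{eq:density}
 \sup_{r\geq0}\,r^{d-1}h(r)^2<\infty .
\end{equation}
Finally, let $\chi$ be a trial function on $\R^d$. Multiplying \eqref{eq:ode} by
$h\chi^2$ and integrating by parts gives
\begin{equation}\label{eq:gs}
 \int\bigl(\beta_*^2R\,(h\chi)^2-|\nabla(h\chi)|^2\bigr)=-\int h^2|\nabla\chi|^2 .
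\end{equation}

\paragraph{Step 2: Relative coordinates and the cutoff.}
For a trial function $f$ on $(\R^d)^{N-1}$, put
\[
 \widetilde\cE_{\beta,N}(f):=\int\Bigl(\beta^2V_N(0,\cdot)f^2
 -\tfrac12\sum_j|\nabla_jf|^2-\tfrac12\Bigl|\sum_j\nabla_jf\Bigr|^2\Bigr).
\]
Let $\psi(x):=g(x_1)f(x_2-x_1,\dots,x_N-x_1)$. Since $\int g\nabla g=0$, we have
$\cE_{\beta,N}(\psi)=\widetilde\cE_{\beta,N}(f)-\frac12\|\nabla g\|^2\|f\|^2$.
Dilating $g$ and using \eqref{eq:criterion}, we see that
\begin{equation}\label{eq:relative}
 \widetilde\cE_{\beta,N}(f)>0\quad\Longrightarrow\quad\beta>\beta_{N,+}.
\end{equation}
For $L>1$, let $\eta(r)$ equal $1$ on $[0,1]$, $1-\log r/\log L$ on $[1,L]$, and
$0$ on $[L,\infty)$. Then
\begin{equation}\label{eq:cutoff}
 \int_0^\infty\eta'(r)^2\,dr\leq\int_0^\infty\eta'(r)^2\,r\,dr=\frac1{\log L}.
\end{equation}

\paragraph{Step 3: Two particles.}
Let $\beta>\beta_*$ and $f(y):=h(y)\eta(|y|)$. By \eqref{eq:gs},
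\eqref{eq:density} and \eqref{eq:cutoff},
\[
 \widetilde\cE_{\beta,2}(f)=\int\bigl(\beta^2Rf^2-|\nabla f|^2\bigr)
 \geq(\beta^2-\beta_*^2)\int_{|y|\leq1}Rh^2-\frac{C}{\log L}.
\]
This is positive for large $L$, so $\beta>\beta_{2,+}$ by \eqref{eq:relative}.
Hence $\beta_{2,+}\leq\beta_*$, and \eqref{eq:chain} gives
$\beta_*=\beta_{L^2}=\beta_{2,+}$.

\paragraph{Step 4: Three particles.}
Let $f(y,z):=h(y)h(z)\eta(\rho)$, where $\rho:=(|y|^2+|z|^2)^{1/2}$. We have
\[
 \widetilde\cE_{\beta_*,3}(f)=\iint\Bigl(\beta_*^2\bigl[R(y)+R(z)+R(y-z)\bigr]f^2
 -|\nabla_yf|^2-|\nabla_zf|^2-\nabla_yf\cdot\nabla_zf\Bigr)dy\,dz .
\]
The last term is odd under $y\mapsto-y$, so its integral vanishes. Apply
\eqref{eq:gs} in $y$ for each fixed $z$, and in $z$ for each fixed $y$. This leaves
\[
 \widetilde\cE_{\beta_*,3}(f)=\beta_*^2\iint R(y-z)f^2\,dy\,dz
 -\iint h(y)^2h(z)^2\eta'(\rho)^2\,dy\,dz .
\]
The first integral is at least its part over $\{\rho\leq1\}$, which is positive
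and independent of $L$. By \eqref{eq:density} and \eqref{eq:cutoff}, the second is
at most
\[
 C\int_0^\infty\!\!\int_0^\infty\eta'\bigl(\sqrt{r^2+s^2}\bigr)^2\,dr\,ds
 =\frac{C\pi}{2\log L}.
\]
Thus $\widetilde\cE_{\beta_*,3}(f)>0$ for large $L$, and \eqref{eq:relative} gives
$\beta_*>\beta_{3,+}$. \qed

\section{Proof of Theorem \ref{thm:sub}}\label{sec:sub}

Keep in \eqref{eq:Sm} only the pairs contained in $\{1,2,3\}$. The other particles
then evolve freely, so
$S^N_m(x)\geq S^3_m(x_1,x_2,x_3)\prod_{i>3}G_t*U_0(x_i)$. Since $G_t*U_0$ is
continuous and strictly positive, we may assume that $N=3$.

\subsection{The spatial integrals.}
For $e=\{i,j\}$, let $k$ be the third index and put
\[
 q:=\frac{x_1+x_2+x_3}{\sqrt3},\qquad z_e:=\frac{x_i+x_j-2x_k}{\sqrt6}.
\]
Then $(q,z_e,w_e)$ are orthonormal coordinates on $\R^9$. For $a,b>0$, define the
Gaussian $\Gamma^e_{b,a}:=G_b(q)G_a(z_e)$ on $\Pi_e$. By \eqref{eq:D},
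\begin{equation}\label{eq:Dgauss}
 D^e_{v,r}\Gamma^e_{b,a}=\sqrt{2\pi/r}\;G_{b+v+r}(q)\,G_{a+v+r}(z_e)\,G_v(w_e).
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $e'\neq e$ and $\sigma:=v+\frac34(a+r)$. There is $a'\in(0,4v/3]$ such that
\[
 D^e_{v,r}\Gamma^e_{b,a}=\frac{1}{2\pi\,r^{1/2}\sigma^{3/2}}\;
 \Gamma^{e'}_{b+v+r,\,a'}\qquad\text{on }\Pi_{e'} .
\]
\end{lemma}

\begin{proof}
On $\Pi_{e'}$ we have $|z_e|=\frac12|z_{e'}|$ and $|w_e|=\frac{\sqrt3}2|z_{e'}|$.
Put $A:=a+v+r\leq4\sigma/3$ and $a':=Av/\sigma\le 4v/3$. Then
$\frac1{4A}+\frac3{4v}=\frac1{a'}$, so
\[
 G_A(z_e)G_v(w_e)=(2\pi)^{-3}(Av)^{-3/2}e^{-|z_{e'}|^2/(2a')}
 =(2\pi\sigma)^{-3/2}G_{a'}(z_{e'}).
\]
Insert this into \eqref{eq:Dgauss}.
\end{proof}

\subsection{The temporal integrals.}
Define
\[
 J(v,v',r):=\frac1{\pi\,r^{1/2}\,(v+v'+\frac34r)^{3/2}} .
\]

\begin{lemma}\label{lem:kernel}
For each $\kappa<2/\sqrt3$ there is $\Lambda>1$ such that
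\[
 \int_1^\Lambda\!\!\int_0^{\Lambda^2}J(v,v',r)\,v^{-1/2}\,dr\,dv
 \geq\kappa\,(v')^{-1/2}\qquad\forall v'\in[1,\Lambda].
\]
\end{lemma}

\begin{proof}
For $v,v'\in[1,\Lambda]$, direct integration gives
\[
 \int_0^{\Lambda^2}J\,dr=\frac{4}{\sqrt3\,\pi(v+v')}
 \Bigl(\frac{3\Lambda^2}{4(v+v')+3\Lambda^2}\Bigr)^{1/2}
 \geq\frac{4\theta_\Lambda}{\sqrt3\,\pi(v+v')},
 \qquad\theta_\Lambda:=\Bigl(\frac{3\Lambda}{8+3\Lambda}\Bigr)^{1/2}.
\]
Substituting $v=v'u$, we also get
\[
 \int_1^\Lambda\frac{v^{-1/2}\,dv}{v+v'}
 =(v')^{-1/2}\int_{1/v'}^{\Lambda/v'}\frac{du}{\sqrt u\,(1+u)}
 \geq(v')^{-1/2}\int_1^{\sqrt\Lambda}\frac{du}{\sqrt u\,(1+u)} .
\]
Indeed, $[1/v',\Lambda/v']$ contains $[1,\sqrt\Lambda]$ or $[1/\sqrt\Lambda,1]$,
and the integrals over these two intervals agree by $u\mapsto1/u$. As
$\Lambda\to\infty$, the last integral tends to $\pi/2$ and $\theta_\Lambda\to1$.
Since $\frac4{\sqrt3\,\pi}\cdot\frac\pi2=\frac2{\sqrt3}$, the lemma follows.
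\end{proof}

\subsection{Conclusion.}
Take $\Lambda$ from Lemma \ref{lem:kernel}, let $m\geq2$, and put
$\delta:=t/(8m\Lambda^2)$. The constants below do not depend on $m$. Restrict the
integral in \eqref{eq:Sm} to
\[
 v_1,r_1\in[t/8,t/4],\qquad
 v_j\in[\delta,\Lambda\delta],\quad r_j\in(0,\Lambda^2\delta]\quad(2\leq j\leq m).
\]
Then $\sum_{j\geq2}(v_j+r_j)\leq t/4$, so $s\in[t/4,t]$.

From $|y-y'|^2\leq2|y|^2+2|y'|^2$ and $\delta\leq t/8$ we get
$G_s*U_0(y)\geq c\,e^{-4|y|^2/t}\geq c\,e^{-|y|^2/(2\delta)}$. Hence
\[
 G^{(3)}_s*U_0^{\otimes3}\geq c\,\delta^3\,\Gamma^{e_m}_{\delta,\delta}
 \qquad\text{on }\Pi_{e_m}.
\]
Put $v_{m+1}:=\delta$, and apply Lemma \ref{lem:gauss} with $(e,e')=(e_j,e_{j-1})$
for $j=m,m-1,\dots,2$. The variance $a$ entering step $j$ is at most
$4v_{j+1}/3$, so that step contributes a factor of at least
$\frac12J(v_j,v_{j+1},r_j)$. We arrive at a multiple of $\Gamma^{e_1}_{b,a}$ with
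$a,b\leq t$.

It remains to apply $D^{e_1}_{v_1,r_1}$. In \eqref{eq:Dgauss} all three variances
now lie in $[t/8,2t]$, so $D^{e_1}_{v_1,r_1}\Gamma^{e_1}_{b,a}\geq c$ on $K$.
There are $3\cdot2^{m-1}$ admissible sequences of pairs, which compensates for the
factors $\frac12$. Also, $J\,dv\,dr$ is unchanged when $v,v',r$ are multiplied by
the same number. Integrating over $v_1,r_1$ and rescaling the other variables by
$\delta$, we obtain for $x\in K$
\[
 S^3_m(x)\geq c\,\delta^3\int_{([1,\Lambda]\times(0,\Lambda^2])^{m-1}}
 \prod_{j=2}^mJ(v_j,v_{j+1},r_j)\,dr_j\,dv_j,\qquad\text{now with }v_{m+1}=1 .
\]
Insert the factor $v_2^{-1/2}\leq1$, and apply Lemma \ref{lem:kernel} for
$j=2,\dots,m$ in turn. The integral is at least $\kappa^{m-1}$. Thus
$S^3_m\geq c\,m^{-3}\kappa^m$ on $K$. Summing over $m$ gives both assertions of
divergence. \qed

\section{Proof of Theorem \ref{thm:polymer}}

We use Nelson's hypercontractivity theorem \cite[Theorem 5.1]{Janson}. For
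$\theta\in[0,1]$, let $\mathsf T_\theta$ be the Ornstein--Uhlenbeck operator of
the noise $\xi$. It maps $e^{Y-\E Y^2/2}$ to $e^{\theta Y-\theta^2\E Y^2/2}$ for
each Wiener integral $Y$. The theorem states that
$\|\mathsf T_\theta F\|_{L^q}\leq\|F\|_{L^p}$ whenever $1<p\leq q<\infty$ and
$\theta^2(q-1)\leq p-1$.

By Fubini's theorem, $\mathsf T_\theta\cZ^\beta_T=\cZ^{\theta\beta}_T$. Therefore
\[
 \|\cZ^{\beta'}_T\|_{L^q}\leq\|\cZ^\beta_T\|_{L^p}
 \qquad\text{if }1<p\leq q\text{ and }\beta'\sqrt{q-1}\leq\beta\sqrt{p-1}.
\]
The case $p=q$ shows that $(\cZ^\beta_T)_{T>0}$ is bounded in $L^p$ for every
$\beta<\beta_{L^p}$. The general case shows that $\sqrt{p-1}\,\beta_{L^p}$ is
non-decreasing in $p$. For $\gamma\geq2$ and an integer $N\geq\gamma$,
Propositions \ref{prop:growth} and \ref{prop:soft} now give
\[
 \beta_{L^2}\leq\sqrt{\gamma-1}\,\beta_{L^\gamma}
 \leq\sqrt{N-1}\,\beta_{L^N}\leq\sqrt{N-1}\,\beta_{N,+}\leq\alpha<\infty .
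\]
Finally, let $\beta<\beta_{L^2}$. If $2\leq\gamma<1+\beta_{L^2}^2/\beta^2$, then
$\beta<\beta_{L^\gamma}$ and the $\gamma$-th moment is bounded. If
$\gamma>1+\alpha^2/\beta^2$, then $\gamma>2$ and $\beta>\beta_{L^\gamma}$, so it
is unbounded. This proves the bounds on $\gamma^*(\beta)$. \qed

\end{document}
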